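\documentclass[11pt, a4paper]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks=true]{hyperref}

\newcommand\RP{\mathbb{RP}^2}
\newcommand\FF{\mathbb{F}_2}
\newcommand\coll{\mathfrak{S}}
\newcommand\curve[1]{\mathcal{C}(#1)}
\newcommand\cA{\mathcal{A}}
\newcommand\cD{\mathcal{D}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\eps{\varepsilon}
\newcommand\EE{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Asymptotic enumeration of maximal T-curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{real algebraic curves, combinatorial patchworking, T-curves, Hilbert's sixteenth problem, integer partitions}

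\begin{document}

\begin{abstract}
We prove that combinatorial patchworking realizes $\exp((\kappa+o(1))d^{3/2})$ real schemes of $M$-curves of degree $d$, where $\kappa=(1+\sqrt2)\pi/(6\sqrt3)=0.7298\ldots$.
The exact number is known up to degree nine, while for general $d$ only the order of magnitude of its logarithm was known.
The constant stays the same when nonregular triangulations are admitted.
The proof starts from a theorem of Haas (1997) and needs no computer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

A smooth real plane curve of degree $d$ has at most $\frac12(d-1)(d-2)+1$ connected components~\cite{Harnack}, and the curves with this many components are the $M$-curves.
Hilbert's sixteenth problem~\cite{Hilbert} asks for their real schemes, that is, for their isotopy types in $\RP$.
A complete answer exists only for $d\le7$.
A main source of examples is Viro's patchworking~\cite{Viro}.
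Its combinatorial version turns a regular unimodular triangulation with signs at the vertices into an algebraic curve, called a T-curve.

Itenberg~\cite{Itenberg} found restrictions that are specific to maximal T-curves, and Haas~\cite{Haas} described all these curves by compatible collections of Harnack splits; see also~\cite{BBR}.
Every nonempty real scheme of degree at most seven comes from a T-curve, but this fails in degree eight~\cite{Limits}.
Recently, Geiselmann, Joswig, Kastner and Wack~\cite{Enumeration} counted the real schemes of maximal T-curves in the next two degrees: there are $38$ for $d=8$ and $225$ for $d=9$.
The second count required a search through more than $5\cdot10^{13}$ collections.
For general $d$, the best previous result we know of is due to Orevkov and Kharlamov~\cite[Proposition~6]{OK}.
They showed that the logarithm of the count lies between two positive multiples of $d^{3/2}$, and their proof gives multiples of about $0.16$ and $2.22$.
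We show that there is a limiting constant, and we compute it.

\begin{restatable}{theorem}{thmregular}\label{thm:regular}
As $d\to\infty$, the number of real schemes of $M$-curves of degree $d$ that are realized by T-curves is
\[
\exp\Bigl(\Bigl(\frac{(1+\sqrt2)\,\pi}{6\sqrt3}+o(1)\Bigr)d^{3/2}\Bigr).
\]
\end{restatable}

In degrees eight and nine, nonregular collections give no additional real schemes~\cite{Enumeration}.
In large degree they do not change the constant.

\begin{restatable}{theorem}{thmnonregular}\label{thm:nonregular}
The same formula holds for the number of real schemes of all compatible collections of Harnack splits in degree $d$, regular or not.
\end{restatable}

Both statements are asymptotic, and they do not give the exact count in any single degree.

We take two ideas from~\cite{OK}: nested double splits with common endpoints write an integer partition into the real scheme, and the number of systems of such partitions can be estimated by the Cauchy--Schwarz inequality.
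To find the constant, we show that the relevant splits follow lattice directions of length $o(\sqrt d)$.
They therefore come in parallel bundles, and the count becomes a packing problem for these bundles.
An optimal packing is parallel to a median of the Newton triangle.
Realizing it requires an arithmetic result on the parts that nested splits can produce.

Section~\ref{sec:preliminaries} fixes the notation, and Section~\ref{sec:method} explains how to read the partitions from a collection.
Section~\ref{sec:reductions} removes the splits that do not affect the constant.
Section~\ref{sec:bounds} solves the packing problem, Section~\ref{sec:construction} provides the construction, and Section~\ref{sec:results} concludes the proofs.

\section{Preliminaries}\label{sec:preliminaries}

Our conventions are those of~\cite{Enumeration}.
Let $\Delta$ be the triangle with \emph{corners} $(0,0)$, $(d,0)$, $(0,d)$.
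Its three \emph{sides} consist of $3d$ primitive segments, the \emph{boundary edges}, and lengths along a side are measured in boundary edges.
The \emph{heights} of $(x,y)$ over the sides are $y$, $x$ and $d-x-y$.
We write $|X|$ for area and $\#X$ for cardinality.
A triangle of height $h$ whose base of length $w$ lies on a side has area $wh/2$.

The plane $\RP$ is glued from four copies of $\Delta$, the \emph{quadrants}.
Each corner has one copy in $\RP$.
Each side has two copies, the \emph{half-axes}, which together form a projective line, an \emph{axis}.
Given a unimodular triangulation of $\Delta$ and a sign function $\sigma\colon\Delta\cap\mathbb Z^2\to\FF$, the quadrants carry the signs $\sigma+ix+jy$ with $i,j\in\FF$.
The \emph{patchworked curve} separates the vertices of different signs in every triangle.
The construction is symmetric in the three corners.

The components of the curve are called \emph{loops}.
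There are at most $\frac12(d-1)(d-2)+1$ of them, even for a nonregular triangulation~\cite[Section~7]{Itenberg}.
Exactly one copy of each boundary edge is crossed by the curve, and we say that the edge \emph{belongs} to the loop crossing it.
A pseudo-line crosses all three axes.
An oval crosses each axis an even number of times, and an axis that it does not cross lies outside it.
A \emph{region} is a component of the complement of the curve.
The \emph{oval of a region} is the innermost oval enclosing it; only the \emph{root region} has none.

A \emph{Harnack split} $S$ is a path of one or two primitive segments that meets $\partial\Delta$ precisely in its endpoints and whose lattice points alternate between two parities in $\FF^2$.
It is \emph{simple} in the first case and \emph{double} in the second, where the middle vertex is the \emph{apex}.
Let $\ell_S$ be the nonzero affine function on $\FF^2$ that vanishes on these two parities.
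A collection $\coll$ of splits is \emph{compatible} if their segments are distinct edges of one unimodular triangulation, and \emph{regular} if that triangulation can be chosen regular.
Starting from $(x+1)(y+1)$, add $\ell_S$ on one of the two parts of $\Delta\setminus S$ for every $S\in\coll$.
This gives a sign function $\sigma_\coll$ and a patchworked curve $\curve\coll$.

\begin{theorem}[Haas]\label{thm:haas}
The real scheme of $\curve\coll$ depends only on $\coll$.
The real schemes of maximal T-curves of degree $d$ are those of the curves $\curve\coll$ with $\coll$ regular.
\end{theorem}

See \cite[Theorem 7.3.0.10]{Haas} and \cite[Section~3]{Enumeration}.
Let $\cM_d$ be the set of these real schemes, and let $\cR_d\supseteq\cM_d$ be the set obtained from all compatible collections.
We also need the growth of partition functions~\cite{Erdos,Nathanson}.

\begin{theorem}\label{thm:partitions}
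An integer $n\ge0$ has at most $\exp(\pi\sqrt{2n/3})$ partitions.
If $S$ is a set of positive integers with density $\alpha>0$ and greatest common divisor $1$, then $n$ has $\exp((1+o(1))\pi\sqrt{2\alpha n/3})$ partitions with parts in $S$.
\end{theorem}

\section{Method}\label{sec:method}

Fix a compatible collection $\coll$ with $n$ distinct apexes.
From now on, a \emph{segment} is a segment of a split in $\coll$, unless stated otherwise.
The \emph{valence} of an apex is the number of its segments, which is even.
The segments cut $\Delta$ into polygons called \emph{zones}, and the double splits alone cut it into polygons called \emph{chambers}.

\subsection{Loops}\label{subsec:loops}

We begin with the description of the curve by twists, as in~\cite{Haas,BBR}.
On a zone $Z$, the function $\sigma_\coll$ is $xy$ plus an affine function.
So in each quadrant one parity is \emph{special} for $Z$: the points of $Z$ with this parity have one sign, and all others have the opposite sign.
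Each parity is special in exactly one quadrant.
For a lattice point $a\in Z$, let $[Z,a]$ be the piece of the curve that cuts off $a$ from the copy of $Z$ in which the parity of $a$ is special.
The curve is the union of these pieces.

If $a$ is interior to $Z$, then $[Z,a]$ is an empty oval, which we call \emph{small}.
Otherwise it is an arc.
Across a boundary edge $ab$ it continues as $[Z,b]$.
Across a segment $ab$ of a split $S$ it continues as $[Z',b]$, where $Z'$ is the adjacent zone, because adding $\ell_S$ moves the special parity from that of $a$ to that of $b$.
The loops made of such arcs are the \emph{main} loops.

Two parities occur on a given side, and the two quadrants in which they are special for $Z$ share one half-axis of that side.
We call it the \emph{preferred} half-axis of $Z$.
The boundary edges of $Z$ are crossed on its preferred half-axis.
For the side $y=0$, this half-axis is determined by the coefficient of $x$ in $\sigma_\coll|_Z$.
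Inspecting that coefficient in $\ell_S$ gives the following rule.
\begin{equation}\label{eq:rule}
\parbox{.85\linewidth}{The preferred half-axis changes across a segment if and only if the heights of its two ends differ by an odd number.}
\end{equation}

The segments at an apex cut $\Delta$ into an even number of sectors, which we color alternately by $0$ and $1$.
Doing this for all apexes gives every zone, chamber and boundary edge a \emph{color vector} in $\FF^n$.

\begin{lemma}\label{lem:colors}
There are $n+1$ main loops.
They can be labeled by distinct vectors in $\FF^n$ such that the color vector of every chamber is a label, and every boundary edge belongs to the loop labeled by its color vector.
\end{lemma}

\begin{proof}
Label the arc $[Z,a]$ by the color vector of $Z$, with the coordinate of $a$ switched if $a$ is an apex.
By the two continuation rules, the label is constant along each main loop.
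Every zone has a vertex on $\partial\Delta$, so its color vector is a label, and every unit vector is a difference of labels.
Hence there are at least $n+1$ labels.
There are $\frac12(d-1)(d-2)-n$ small ovals and therefore at most $n+1$ main loops.
\end{proof}

We may thus speak of the \emph{loop of a chamber}.
A \emph{cut} is a simple polygonal arc that joins two lattice points of $\partial\Delta$ through the interior of a chamber.
For example, a simple split is a cut.

\begin{corollary}\label{cor:colors}\leavevmode
\begin{enumerate}
\item Two boundary edges on one side belong to the same loop if and only if every apex has an even number of segments ending between them.
\item A loop with boundary edges on both sides of a cut is the loop of the chamber containing the cut.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim restates the lemma.
For the second, take any apex.
The cut lies in the same sector as all boundary edges that it separates from the apex.
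So the loop and the chamber have the same color at this apex.
\end{proof}

\subsection{Darts}\label{subsec:darts}

\begin{definition}
A \emph{dart} is a zone $D$ bounded by two double splits $upv$ and $up'v$ whose apexes have valence two.
The pair $\{u,v\}$ is its \emph{base}.
Its \emph{size} $\nu(D)$ is the number of its interior lattice points with the parity of $u$ and $v$.
\end{definition}

Let $Z$ and $Z'$ be the other zones at $p$ and $p'$.
The arcs $[D,u]$, $[Z,p]$, $[D,v]$, $[Z',p']$ form an oval within one quadrant.
It bounds the copy of $D$ with neighborhoods of $u,v$ removed and neighborhoods of $p,p'$ added.
So it encloses $\nu(D)$ small ovals and no other loop.
The region just outside it contains the copies of $u$ and $v$ in this quadrant, and we say that $D$ \emph{serves} this region.
The darts with a given base serve at most two regions, and at most $6d$ regions are served in total.

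\begin{lemma}\label{lem:few}
There are $O(d)$ bases, and all but $O(d)$ main loops are ovals of darts.
\end{lemma}

\begin{proof}
By planarity there are $O(d)$ apexes of valence at least four, and the apexes of valence two join $O(d)$ different pairs of boundary points.
The apexes of valence two for one pair are linearly ordered, and any two consecutive ones bound a dart.
So there are $n-O(d)$ darts, and Lemma~\ref{lem:colors} applies.
\end{proof}

For a set $\cD$ of darts, let $A_R$ be the total area of its members that serve the region $R$.
The \emph{value} of $\cD$ is
\[
V(\cD)=\sum_R\sqrt{8A_R}.
\]
The value is subadditive in $\cD$.
If $\cD$ has total area $X$ and serves $r$ regions, then
\begin{equation}\label{eq:cs}
V(\cD)\le\sqrt{8rX}.
\end{equation}

\section{Reductions}\label{sec:reductions}

We first show that only darts along short lattice directions matter (Section~\ref{subsec:slim}).
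Then we divide $\Delta$ into pieces that can be estimated separately (Section~\ref{subsec:walls}).
All estimates are uniform in $\coll$.

\subsection{Slim darts}\label{subsec:slim}

Put $\delta=1/100$ and $Q=2d^{1/2-\delta}$.
Suppose that both apexes of a dart $D$ lie strictly on one side of the line $uv$.
We name them so that $p$ lies inside the \emph{outer triangle} $uvp'$.
Then $D$ is the union of the triangles $upp'$ and $vpp'$.
Write its \emph{step} as $p'-p=j\xi$ with $j>0$ and $\xi$ primitive, and put $W=|\det(v-u,\xi)|$.
Then $|D|=jW/2$.

\begin{definition}
Such a dart is \emph{ordinary} if $|uvp|\ge d^{1-\delta}$ and $|D|\le d^{1/2+\delta}$.
An ordinary dart is \emph{slim} if $j\ge d^{3\delta}$.
\end{definition}

\begin{lemma}\label{lem:slim}
A slim dart satisfies $W\le Q$, $\|\xi\|\le Q$ and $\nu(D)\le(\frac14+d^{-3\delta})|D|$.
Its outer triangle lies in the strip between the lines through $u$ and $v$ parallel to $\xi$, which has width at most $Q/\|\xi\|$.
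\end{lemma}

\begin{proof}
We have $W\le2d^{1/2-2\delta}$.
The vector $\xi$ is a positive combination of $p-u$ and $p-v$ whose coefficients add up to $W/(2|uvp|)$.
This gives the claims on $\xi$ and on the strip.
The points counted by $\nu(D)$ lie on every second lattice line parallel to $\xi$.
The lattice length of the section of $D$ is a concave function on the strip that vanishes at $u$ and $v$.
So its values on these fewer than $W/2$ lines add up to at most $|D|/2$, and $\nu(D)\le|D|/4+W/2$.
\end{proof}

\begin{lemma}\label{lem:nonslim}
The darts that are not slim have only $O(d^{3/2-\delta/2})$ different pairs of base and size.
\end{lemma}

\begin{proof}
For each base, at most two darts do not have both apexes strictly on one side of $uv$.
At most $d^{3/2-\delta}$ darts have area above $d^{1/2+\delta}$.
The other nonordinary darts with a given base have total area $O(d^{1-\delta})$.
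Since $\nu(D)\le|D|$ by Pick's theorem, they have $O(d^{(1-\delta)/2})$ different sizes.

Group the ordinary darts with $j<d^{3\delta}$ by their base, their side of $uv$ and the integer $\lfloor|uvp|/d\rfloor$.
The darts with one base fill the space between them, so there are $O(d)$ groups.
It suffices to show that each group has $O(d^{1/2-\delta})$ sizes.
Let $p_0$ be its innermost and $p_1$ its outermost apex.

A convex set of area $X$ containing the origin contains $O(X+1)$ primitive vectors, since consecutive ones span nonoverlapping lattice triangles.
All steps of the group lie in the cone spanned by $p_0-u$ and $p_0-v$.
The bound on $|D|$ confines them to a triangle of area $d^{1+2\delta}/|uvp_0|\le d^{3\delta}$ in this cone.
So there are $O(d^{6\delta})$ steps, and the step determines $|D|$.

Put $J=d^{1/2-7\delta}$, and call a triangle \emph{long} if it contains a translate of $[0,J\zeta]$ for some primitive vector $\zeta$.
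In a triangle that is not long, take a chord $J'\zeta$ with $\zeta$ primitive and $J'$ maximal.
Minkowski's theorem for the difference body shows that the area is $O(J'^2)$, so the triangle meets $O(J)$ lattice lines parallel to $\zeta$.
Counting along these lines shows that each parity occurs a quarter of the area plus $O(J)$ times.
Hence $\nu(D)=|D|/4+O(J)$ unless $upp'$ or $vpp'$ is long.
This accounts for $O(d^{6\delta}J)=O(d^{1/2-\delta})$ sizes.

By symmetry it remains to count the long triangles $upp'$.
They lie in the triangle $T$ bounded by the lines $up_0$, $up_1$ and $vp_1$, and $|T|\le|uvp_1|-|uvp_0|\le2d$.
As $J\zeta\in T-T$, there are $O(d^{14\delta})$ choices for $\zeta$.
Fix $\zeta$ and the step $j\xi$; they are not parallel, because $j<J$.
The corresponding triangles do not overlap and have area at least $J/2$.
They lie in the parallelogram
\[
\{z:\ |\det(z-u,\zeta)|\le2d^{8\delta},\ |\det(z-u,j\xi)|\le2d^{1/2+\delta}\}
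\]
of area $O(d^{1/2+9\delta})$, so there are $O(d^{16\delta})$ of them.
Altogether the group has $O(d^{36\delta})$ long triangles, and $36\delta<1/2-\delta$.
\end{proof}

\begin{proposition}\label{prop:reduction}
Let $V_d$ be the largest value of the set of slim darts of a compatible collection in degree $d$.
Then $\log\#\cR_d\le\frac{\pi}{4\sqrt3}V_d+o(d^{3/2})$.
\end{proposition}

\begin{proof}
Consider the nesting tree of the $O(d)$ main ovals that are not ovals of darts.
The real scheme is determined by this tree together with, at each node, the number of small ovals and the multiset of sizes of darts.
Record the tree, the numbers of small ovals and of darts of size zero, and the total size $n_R$ of the slim darts serving each region $R$.
There are $d^{O(d)}$ possibilities for these data.
By Lemma~\ref{lem:nonslim} there are $\exp(o(d^{3/2}))$ possibilities for the regions, sizes and multiplicities of the darts that are not slim.
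What remains is a partition of each $n_R$.
By Theorem~\ref{thm:partitions} and Lemma~\ref{lem:slim}, the logarithm of the number of choices is at most
\[
\sum_R\pi\sqrt{2n_R/3}\le(1+o(1))\frac{\pi}{4\sqrt3}V_d.
\]
Finally, $V_d=O(d^{3/2})$ by~\eqref{eq:cs}.
\end{proof}

\subsection{Walls}\label{subsec:walls}

Fix a small $\eps>0$ and let $d$ be large.
Until the end of Section~\ref{sec:bounds}, implied constants may depend on $\eps$, except in terms written $O(\sqrt\eps)$.
For a primitive vector $\xi$ with $\|\xi\|\le Q$ put $\omega_\xi=CQ/\|\xi\|$.
The constant $C=C(\eps)\ge1$ is chosen in the proof of Lemma~\ref{lem:cores}.

\begin{definition}
A \emph{wall} is a cut together with a strip of width $\omega_\xi$, parallel to such a vector $\xi$, that contains it.
Its endpoints must lie on different sides, at distance at least $\eps d/2$ from the corners.
It \emph{cuts off} the common corner of these sides, and its \emph{coordinates} $(s,t)$ are the lengths from that corner to its endpoints.
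\end{definition}

The strip of a wall meets $\partial\Delta$ only near the endpoints, at angles bounded below in terms of $\eps$.
Choose an inclusion-maximal family of walls in which any two members meet at most in one common endpoint.
Give each member the \emph{type} consisting of its corner, its direction $\pm\xi$ and the integer $\lfloor(s+t)/d^{1-\delta}\rfloor$.
For each corner, go through the members cutting it off, starting at the corner.
\emph{Select} the first member and the last member of the same type, then continue in the same way with the members after that one.
At most two walls of each type are selected, so
\begin{equation}\label{eq:widths}
\sum_{\text{selected walls}}\omega_\xi=O(d^\delta Q^2)=o(d).
\end{equation}

The selected walls divide $\Delta$ into $o(d)$ \emph{pieces}.
A piece between two walls of the same type is a \emph{slab}.
The other pieces are \emph{gaps}, and no member of the family passes through the interior of a gap.
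The \emph{central} gap is the piece that is not cut off by any wall.

We discard a slim dart in the following three cases.
\begin{enumerate}
\item[(D1)] A base point is within distance $\eps d$ of a corner.
\item[(D2)] A base point is within distance $\omega_\xi$ of the strip of a selected wall of direction $\xi$.
\item[(D3)] The dart lies in a piece $\Pi$ and serves the root region, or a region whose oval has no boundary edge in $\Pi$, or a region whose oval is the loop of a chamber containing a wall that bounds $\Pi$.
\end{enumerate}
The other slim darts are \emph{retained}.
By (D2) each of them lies in one piece.
By (D3) and Corollary~\ref{cor:colors}(2), the oval of the region that it serves has boundary edges, and all of them lie in this piece.

\begin{lemma}\label{lem:discard}
The discarded darts have value at most $(O(\sqrt\eps)+o(1))d^{3/2}$.
\end{lemma}

\begin{proof}
The darts in (D1) and (D2) serve at most $12\eps d+o(d)$ regions, by~\eqref{eq:widths}.
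A piece meets the sides in at most three intervals, which have at most six copies in $\RP$.
If a region meets such a copy $I$ and has no oval crossing $I$, then it is determined by $I$: its oval is the innermost one enclosing $I$, or it is the root region if there is none.
A piece has at most three walls, so (D3) concerns at most nine regions per piece.
Now apply~\eqref{eq:cs}.
\end{proof}

The next lemma says that the outer triangles fill at most about half of a gap.

\begin{lemma}\label{lem:cores}
Let $\Pi$ be a gap with $L$ boundary edges.
Every retained dart in $\Pi$ has both base points on one side.
If the inclusion-maximal outer triangles of these darts have bases of lengths $w_i$ and heights $h_i$, then $\sum_iw_ih_i\le|\Pi|+2\eps dL$.
\end{lemma}

\begin{proof}
A retained dart with base points on different sides contains a wall, which could be added to the family.
This proves the first claim.

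Let $T$ be one of the maximal triangles, with base length $w$, height $h$ and the direction $\xi$ of its dart.
Its \emph{spine} joins the apex to the base parallel to $\xi$.
Its \emph{core} is the open part of the strip of Lemma~\ref{lem:slim} between the heights $\eps d$ and $h-\eps d$.
The core has area at least $w(h-2\eps d)$.
So it suffices to show that the cores are disjoint and lie in $\Pi$.
Since $w\le Q$, a point of the core is at distance at least $\eps d/2$ from both ends of the spine, measured along $\xi$.
By (D1), its distance from $\partial\Delta$ is at least a constant multiple of $d$.

Two different directions $\xi,\xi'$ make an angle with sine at least $1/(\|\xi\|\|\xi'\|)$.
Hence strips of widths at most $\omega_\xi$ and $\omega_{\xi'}$ in these directions meet in a set of diameter $O(Q^2)=o(d)$.
If two cores of different directions met, their spines would therefore cross, which is impossible.
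If the strip of a wall of another direction came within distance $o(d)$ of the core of $T$ inside the strip of $T$, the wall would cross the spine.
This is also impossible, since a wall stays in one chamber and joins different sides.
The strips of the selected walls of direction $\xi$ are at distance more than $\omega_\xi$ from the strip of $T$, by (D2).
So the cores lie in $\Pi$.
Cores with the same direction over the same side are clearly disjoint.

Suppose finally that $T$ and $T'$ have the same direction $\xi$, stand on different sides, and that their cores share a point $z$.
The line $z+\mathbb R\xi$ meets both bases.
On the perpendicular line through $z$, let $\gamma$ be the interval that joins $T$ to $T'$.
By the previous paragraph, $\gamma$ meets no selected wall.
Follow a segment of a double split from a point of $\gamma$ to its end on $\partial\Delta$.
It cannot cross either spine.
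The spines are at most $2Q/\|\xi\|$ apart and extend for $\eps d/2$ on both sides of $\gamma$.
So the segment stays within distance $\omega_\xi/3$ of the line $z+\mathbb R\xi$ if $C$ is large, and it ends near one of the two bases.

The first segment met by $\gamma$ ends at the base of $T$, and the last one at the base of $T'$.
Hence two consecutive segments end near different bases.
Follow one of them from $\partial\Delta$ to $\gamma$, then $\gamma$, and then the other one back to $\partial\Delta$.
Pushing this path slightly into its chamber gives a wall through the interior of $\Pi$.
A selected wall with the same endpoints would have the same direction, by the diameter bound above, and this contradicts (D2).
So the new wall could be added to the family, a contradiction.
\end{proof}

\section{Bounds}\label{sec:bounds}

The aim of this section is the following estimate.

\begin{proposition}\label{prop:value}
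We have $V_d\le\bigl(\frac23(1+\sqrt2)+o(1)\bigr)d^{3/2}$.
\end{proposition}

\subsection{Roofs}\label{subsec:roofs}

Fix a side of $\Delta$.
We only consider darts whose base points are not corners.
A \emph{roof} is a triangle formed by this side and two segments with a common apex.
It is a \emph{tent} if the apex has valence two.
Roofs with different apexes are nested or have disjoint interiors.
For a boundary edge $e$, let $h(e)$ be the largest height of a roof whose base contains $e$, and $0$ if there is none.

A region is \emph{local} if it has an oval and this oval encloses no corner.
The first and the last boundary edge of that oval on our side, if it has any, are the \emph{ends} of the region.
A local region is \emph{inner} for a roof if both its ends lie in the base of the roof.

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
\item If a dart with a base point on the side serves a local region, then both base points lie on the side, between the ends of the region.
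\item A loop with a boundary edge in the base of a tent has all its boundary edges there. It is the oval of an inner region, which is served only by darts in the tent.
\item The darts in a tent serve at most two regions that are not inner for it.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Walk along the half-axis from the copy of the base point in the region.
In either direction we leave the oval before reaching a corner, so the base point lies between the ends.
Corollary~\ref{cor:colors}(1), applied to an apex of the dart, shows that the other base point does too.

(2) The first statement follows from the color at the apex of the tent.
The loop thus misses two axes, so it is an oval that encloses no point of these axes.
The rest follows from (1).

(3) Let $u$ be an end of the base, and let $z$ be a point of a copy of the base that lies in a region that is not inner.
By (2), both $z$ and the copy of $u$ on the same half-axis lie outside all loops crossing the base.
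So no oval separates them, and the region contains one of the two copies of $u$.
\end{proof}

Fix a set $\cD$ of darts with bases on our side.
For a roof $T$, let $V_T$ be the value of the members of $\cD$ that serve inner regions of $T$.
They lie in $T$ by Lemma~\ref{lem:local}(1).
Let $X_T$ be the total area of the other members of $\cD$ in $T$.

\begin{lemma}\label{lem:roof}
Let $T$ be a roof of height $h$ that is or contains a tent.
Suppose that at most $w$ boundary edges lie in bases of tents within $T$ or are ends of inner regions of $T$.
Then
\[
V_T\le\sqrt{(w-2)(wh-2X_T)}.
\]
In particular, for a tent we may take for $w$ the length of its base.
\end{lemma}

\begin{proof}
We use induction on inclusion.
Let $T_1,\dots,T_k$ be the maximal tents properly contained in $T$, and let $w'$ be the total length of their bases.
If $k=0$, then $V_T=X_T=0$.
If $T$ is the outer triangle of a dart, then $k=1$ and $V_T=V_{T_1}$, and $wh-2X_T$ is at least as large as the corresponding term for $T_1$.

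Otherwise every dart in $T$ lies in some $T_i$.
Let $r$ be the number of served regions that are inner for $T$ but for no $T_i$.
The darts serving them have total area $\sum_iX_{T_i}-X_T$.
By Lemma~\ref{lem:local}(2) we have $w\ge w'+2r$.
The induction hypothesis, \eqref{eq:cs} and the Cauchy--Schwarz inequality give
\[
V_T^2\le(w'-2k+4r)(w'h-2X_T)\le(w'-2+4r)\frac{w'}{w}(wh-2X_T).
\]
Since $r^2\ge r$, we have $(w'-2+4r)w'\le(w'+2r-2)(w'+2r)\le(w-2)w$.
\end{proof}

\begin{lemma}\label{lem:side}
Let $V$ be the value of the members of $\cD$ that serve local regions, and let $X$ be the total area of the others.
Let $E$ consist of the ends of these regions and the boundary edges in the bases of the outer triangles of $\cD$.
Then, for every $\beta>0$,
\begin{equation}\label{eq:side}
V+\beta X\le\sum_{e\in E}\Bigl(\frac1{2\beta}+\frac\beta2h(e)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
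Form a bipartite graph on the maximal outer triangles and the served local regions that are inner for none of them.
Join a triangle to the regions served by its members of $\cD$.
Both sides of~\eqref{eq:side} are additive over the components, so assume that the graph is connected.
Let it have $r$ regions and $k$ triangles with base lengths $w_i$ and heights $h_i$.
Lemma~\ref{lem:local}(3) gives $r\le k+1$.
Put
\[
l=\#E=\sum_iw_i+2r,\qquad a'=\sum_iw_ih_i-2X,\qquad a=\sum_{e\in E}h(e)-2X\ge a'.
\]
It suffices to prove $V^2\le la$, since $\sqrt{la}\le l/(2\beta)+\beta a/2$.
As in the previous proof, $V^2\le(l+2r-2k)a'$, which settles the case $r\le k$.

If $r=k+1$, then every triangle is joined to two regions.
Take a triangle of largest height $h$.
Its two regions have ends $e,e'$ on one side of its base and ends $f,f'$ on the other.
Their ovals have different colors at some apex.
That apex has a segment ending between $e$ and $e'$ and a segment ending between $f$ and $f'$.
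These segments form a roof over the triangle and over two of the four ends, so $a\ge a'+2h$.
Since $a'\le lh$, we get $V^2\le(l+2)a'\le la$.
\end{proof}

\subsection{Gaps and slabs}\label{subsec:pieces}

Let $V(\Pi)$ be the value of the retained darts in a piece $\Pi$.

\begin{lemma}\label{lem:gap}
A gap $\Pi$ with $L$ boundary edges satisfies $V(\Pi)^2\le\frac43L(|\Pi|+2\eps dL)$.
\end{lemma}

\begin{proof}
Take the $k$ triangles of Lemma~\ref{lem:cores}, and let $r$ be the number of served regions that are inner for none of them.
The oval of each such region has at least two boundary edges in $\Pi$, and these avoid the bases by Lemma~\ref{lem:local}(2).
So $\sum_iw_i+2r\le L$.
By Lemma~\ref{lem:local}(3) we have $r\le2k\le\sum_iw_i$, and hence $3r\le L$.
Lemma~\ref{lem:roof}, \eqref{eq:cs} and the Cauchy--Schwarz inequality give
\[
V(\Pi)^2\le\Bigl(\sum_iw_i-2k+4r\Bigr)\sum_iw_ih_i\le(L+r)\sum_iw_ih_i.
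\]
Now use Lemma~\ref{lem:cores}.
\end{proof}

Put $\lambda=1+\sqrt2$ and
\[
P(s,t)=\lambda\min(s,t)+\frac\lambda{\sqrt2}\max(s,t),\qquad U(s,t)=\frac23\sqrt{st\,P(s,t)}.
\]

\begin{lemma}\label{lem:slab}
Let $\Pi$ be a slab between walls of width $\omega$ with coordinates $(s,t)\le(s',t')$.
Then
\[
V(\Pi)\le(1+o(1))\bigl(U(s',t')-U(s,t)\bigr)+O(\omega\sqrt d).
\]
\end{lemma}

\begin{proof}
By symmetry, the first wall joins $(s,0)$ to $(0,t)$, and $s\le t$.
We call $y=0$ side $1$ and $x=0$ side $2$.
Put
\[
\rho=\frac{\lambda st}{2s+\sqrt2\,t},\qquad\beta_1=\frac1{\sqrt{2\rho}},\qquad\beta_2=\frac1{\sqrt\rho}.
\]
Since $\rho\le\lambda s/\sqrt2$, we have
\begin{equation}\label{eq:shortfall}
\frac1{\beta_1}-\frac1{\beta_2}=(\sqrt2-1)\sqrt\rho\le\min\Bigl(\frac1{2\beta_2},\ \beta_1s\Bigr).
\end{equation}
We will show that every served region that is not local saves either one boundary edge or an area of $s$.

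\emph{Step 1: Corner ovals.}
Let $O$ be the oval of a region that is served by a retained dart in $\Pi$ and is not local.
We call $O$ a \emph{corner oval}.
It misses the third axis, so it encloses the origin and no other corner.
It therefore has two boundary edges on side $1$ that are crossed on different half-axes.
Each apex has an even number of segments ending between them.
By~\eqref{eq:rule}, some simple split $uv$ has its end $u$ between them and its end $v$ at odd height.

By Corollary~\ref{cor:colors}(2), $O$ is the loop of the chamber $Z$ containing $uv$.
By (D3) we have $Z\subseteq\Pi$, so $v$ lies on side $2$.
Any other loop with a boundary edge between the origin and $v$ has all its boundary edges on that side of $uv$.
It is then an oval with an even number of boundary edges between the origin and $v$.
Hence $O$ has an odd number of them, and so it has boundary edges on side $2$ both before and after $v$.
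We \emph{reserve} four boundary edges of $O$, one before and one after each of $u$ and $v$.
A reserved edge is neither in the base of a tent nor an end of a local region.

\emph{Step 2: Ovals of the first kind.}
Suppose that some apex $p\in\partial Z$ has a positive even number of segments ending on side $i$.
The outermost two form a roof $T$.
As $Z$ touches both sides, it lies in no roof, so $T$ is a maximal roof and shares a segment with $Z$.
At $p$ and at the apexes inside $T$, the chamber $Z$ has the color of the edges of side $i$ outside the base of $T$.
At all other apexes it has the color of $T$.
Thus $T$ determines $O$, and $O$ is the only loop that can have edges of side $i$ both inside and outside the base.
Nor can another loop have edges of side $i$ both before and after the base.
This follows from Corollary~\ref{cor:colors}(2) for a cut through $Z$ from an end of the base to the other side of $\Delta$.

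By Lemma~\ref{lem:local}(1), all local regions served in $T$ are therefore inner for $T$.
Moreover, no local region served by a dart on side $i$ outside $T$ has an end in the base of $T$.
Let $w$ be the number of unreserved edges in this base.
The first edge of the base does not have the color of $Z$ at $p$.
So its loop has no edge of side $i$ outside the base.
No simple split ends inside the base, so this edge is unreserved and $w\ge1$.
If $T$ has height $h$, then
\begin{equation}\label{eq:saving}
V_T+\beta_iX_T\le\frac{w-1}{2\beta_i}+\frac{\beta_i}2wh.
\end{equation}
Indeed, the left side vanishes if $T$ contains no tent, and otherwise Lemma~\ref{lem:roof} applies.

\emph{Step 3: Ovals of the second kind.}
Suppose that there is no such apex.
If the two segments of $\partial Z$ at an apex ended on the same side, all its segments would end there, which is excluded.
So $\partial Z$ has exactly one apex on either side of $uv$, and each of the two has an odd number of segments on side $1$ and on side $2$.

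Let $p=(x,y)$ be one of them.
Let $Z_p$ be the part of $Z$, and $e$ and $f$ the reserved edges on sides $1$ and $2$, that lie on the same side of $uv$ as $p$.
Then $Z_p$ is the union of the triangle $uvp$ and the triangles with vertex $p$ over its boundary edges.
Since $e$ has the color of $Z$ at $p$, it does not lie beyond all segments of $p$.
So either $e$ is an edge of $Z_p$, or $h(e)\ge y$.
The same holds for $f$ and $x$.
Writing $p$ as $\theta$ times a point of $uv$, we obtain
\[
|Z_p|+\frac{h(e)+h(f)}2\ge|uvp|+\frac{x+y}2\ge\frac{|1-\theta|s}2+\frac{\theta s}2\ge\frac s2.
\]
Hence $|Z|+\frac12\sum h(e)\ge s$, where the sum runs over the four reserved edges of $O$.

\emph{Step 4: Summation.}
Let there be $r_1$ corner ovals of the first kind and $r_2$ of the second, and put $r=r_1+r_2$.
Let $L_1=s'-s$ and $L_2=t'-t$, and let $E_i$ be the set of the $L_i-2r$ unreserved edges of $\Pi$ on side $i$.
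Among the retained darts of $\Pi$ with base on side $i$, let $V_i$ be the value of those serving local regions and $X_i$ the area of the others.
Let $X_0$ be the area of the retained darts with one base point on each side.
By Lemma~\ref{lem:local}(1) and the inequality $\sqrt{8A}\le2/\beta_1+\beta_1A$,
\[
V(\Pi)\le\frac{2r}{\beta_1}+\beta_1X_0+\sum_{i=1,2}(V_i+\beta_iX_i).
\]
Apply~\eqref{eq:saving} to the $r_1$ roofs of Step~2 and Lemma~\ref{lem:side} to the darts outside them.
This gives
\[
\sum_{i=1,2}(V_i+\beta_iX_i)\le\sum_{i=1,2}\sum_{e\in E_i}\Bigl(\frac1{2\beta_i}+\frac{\beta_i}2h(e)\Bigr)-\frac{r_1}{2\beta_2}.
\]
The darts counted in $X_0$, the maximal roofs and the chambers of Step~3 have disjoint interiors.
So $X_0+\frac12\sum_{e\in E_1\cup E_2}h(e)\le|\Pi|-r_2s$.
Also $h(e)\le(1+o(1))s$ for $e\in E_2$.
By~\eqref{eq:shortfall}, the terms containing $r_1$ and $r_2$ add up to at most zero, and we are left with
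\[
V(\Pi)\le\frac{L_1}{2\beta_1}+\frac{L_2}{2\beta_2}+\beta_1|\Pi|+(1+o(1))(\beta_2-\beta_1)\frac{L_2s}2.
\]
The two walls have the same type.
So $\mu=L_1/s$ satisfies $\mu=o(1)$, $L_2=\mu t+O(\omega)$ and $|\Pi|=(1+o(1))\mu st+O(\omega d)$.
Up to a factor $1+o(1)$ and a term $O(\omega\sqrt d)$, the bound becomes
\[
\mu\Bigl(\frac{\sqrt\rho}2(\sqrt2\,s+t)+\frac{\lambda st}{2\sqrt{2\rho}}\Bigr)=\frac32\mu\,U(s,t).
\]
As $U$ is homogeneous of degree $3/2$, this is at most $U(s',t')-U(s,t)+O(\omega\sqrt d)$.
\end{proof}

\subsection{The whole triangle}\label{subsec:triangle}

\begin{lemma}\label{lem:hexagon}
Let $s_i,t_i\ge0$ satisfy $t_i+s_{i+1}\le1$ for $i\in\mathbb Z/3\mathbb Z$.
Put $L=3-\sum_i(s_i+t_i)$ and $H=1-\sum_is_it_i$.
Then
\[
\sum_iU(s_i,t_i)+\sqrt{\tfrac23LH}\le\tfrac23\lambda.
\]
\end{lemma}

\begin{proof}
Put $\mu=\sum_i\min(s_i,t_i)-1$, so that $\sum_iP(s_i,t_i)=\lambda^2+(\mu-\lambda L)/\sqrt2$.
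By the inequality $2\sqrt{stP}\le\lambda st+P/\lambda$, it suffices to prove
\begin{equation}\label{eq:hexagon}
(\sqrt2-1)\mu+2\sqrt{3LH}\le L+(2+\sqrt2)H.
\end{equation}
Let $x\le1/2$ be the least of the six numbers.
It is one of the three minima, and the other two add up to at most $1$, so $\mu\le x$.
Increasing each $t_i$ to $1-s_{i+1}$ shows that
\[
H\ge xL+s_1s_2s_3+(1-s_1)(1-s_2)(1-s_3)\ge xL+x(1-x).
\]
For the last step it is enough to check the vertices of the cube $[x,1-x]^3$.
If $L\ge x$, then $\mu\le H$, and \eqref{eq:hexagon} follows from $2\sqrt{3LH}\le L+3H$.
If $L<x$, then $2H-L-x\ge(x-L)(1-2x)\ge0$, so $\mu\le2H-L$.
In this case \eqref{eq:hexagon} follows from $2\sqrt{3LH}\le\sqrt2L+(4-\sqrt2)H$, which holds since $\sqrt2(4-\sqrt2)>3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:value}]
For a gap with $L$ boundary edges, let $A$ be its area after the walls are replaced by straight chords.
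Replace the bound of Lemma~\ref{lem:gap} by $V(\Pi)\le\sqrt{4LA/3}$.
By~\eqref{eq:widths} and the Cauchy--Schwarz inequality, the total error over all gaps is at most $(O(\sqrt\eps)+o(1))d^{3/2}$.

A gap that is not central lies between coordinates $(s,t)\le(s',t')$, where $(s,t)=(0,0)$ if it contains the corner.
Then $s't'-st=2A$ and $P(s',t')-P(s,t)\ge\lambda L/\sqrt2\ge3L/2$.
The Cauchy--Schwarz inequality yields
\[
U(s',t')-U(s,t)\ge\tfrac23\sqrt{3LA}=\sqrt{4LA/3}.
\]
Together with Lemma~\ref{lem:slab}, the bounds for the pieces at each corner telescope.
They leave $U$ at the coordinates of the last selected wall, or $0$ if there is none.
The errors from the slabs add up to $o(d^{3/2})$.
Divide the coordinates of the three last walls by $d$ and call them $(s_i,t_i)$.
In the notation of Lemma~\ref{lem:hexagon}, the central gap has $Ld$ boundary edges and $A=Hd^2/2$.
That lemma and Lemma~\ref{lem:discard} give $V_d\le(\frac23\lambda+O(\sqrt\eps)+o(1))d^{3/2}$, and $\eps$ was arbitrary.
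\end{proof}

\section{Construction}\label{sec:construction}

Lemma~\ref{lem:roof} suggests using many nested tents, and hence long bases.
The darts over a long base whose apexes lie on one lattice line need not take all sizes.
We show that a narrow band of parallel lattice lines provides almost all of them.

\subsection{Sizes}\label{subsec:sizes}

For an odd number $a>0$ and an integer $k$ prime to $a$, put
\[
\Sigma_a(k)=\sum_{0<i<a/2}(ik\bmod a)=\frac{a^2-1}8\,k-a\sum_{0<i<a/2}\Bigl\lfloor\frac{ik}a\Bigr\rfloor.
\]
For coprime odd $a,b>1$, the integer $N=(a+b)(ab-1)/8$ is prime to $ab$.
Let $S(a,b)$ be the set of integers that are congruent modulo $N$ to some number
\begin{equation}\label{eq:sizes}
\bar a\bigl(\Sigma_a(k)-\Sigma_a(k')\bigr)+\bar b\bigl(\Sigma_b(l)-\Sigma_b(l')\bigr).
\end{equation}
Here $k,k'$ are units modulo $a$, and $l,l'$ are units modulo $b$; a bar denotes the modular inverse.

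\begin{lemma}\label{lem:sizes}
Let $u=(-a,y_u)$ and $v=(b,y_v)$ be lattice points of equal parity, and let $\nu\in S(a,b)$ be positive.
For every $y$ in a suitable class modulo $ab$ there is $y'>y$ such that $(0,y)$ and $(0,y')$ are joined to $u$ and $v$ by primitive segments, and these bound a dart of size $\nu$ and area $4\nu ab/(ab-1)+O_{a,b}(1)$.
\end{lemma}

\begin{proof}
Take $k,k',l,l'$ representing $\nu$.
Choose $y$ with $y-y_u\equiv k\pmod a$ and $y-y_v\equiv l\pmod b$, and choose $y'$ likewise for $k',l'$.
Counting points of the parity of $u$ column by column gives the size $F(y')-F(y)$, where
\[
F(y)=\sum_{0<i<a/2}\Bigl\lfloor\frac{i(y-y_u)}a\Bigr\rfloor+\sum_{0<i<b/2}\Bigl\lfloor\frac{i(y-y_v)}b\Bigr\rfloor.
\]
Moreover,
\[
ab\bigl(F(y')-F(y)\bigr)=N(y'-y)+b\bigl(\Sigma_a(k)-\Sigma_a(k')\bigr)+a\bigl(\Sigma_b(l)-\Sigma_b(l')\bigr).
\]
Adding $ab$ to $y'$ adds $N$ to $F(y')$, so we can arrange $F(y')-F(y)=\nu$.
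Then $y'>y$, since $F$ is monotone, and the area is $(a+b)(y'-y)/2$.
\end{proof}

\begin{proposition}\label{prop:cover}
For every even $w\ge4$ there is an integer $\Lambda\ge1$ with the following property.
Fix $0<\eta<1/2$, and let $q$ tend to infinity through primes congruent to $1$ modulo $\Lambda$.
Then the union of the sets $S(a,b)$ over all coprime $a,b$ with $a+b=wq$ and $0<a-wq/2<\eta q$ has density $1-o(1)$.
\end{proposition}

We use two standard facts.
By the fundamental lemma of the sieve~\cite[Theorem~2.5]{HR}, there is $c>0$ with the following property for large $X$: if at most two classes modulo each odd prime below $X^{2c}$ are removed from $X$ consecutive integers, then $\gg X/\log^2X$ integers remain.
Next, write $e(x)=\exp(2\pi ix)$, and let $q$ be a prime not dividing $\beta$.
By Weil's bound and completion~\cite[Chapters 11 and~12]{IK}, the sum of $e((\alpha a+\beta\bar a)/q)$ over an arithmetic progression of distinct nonzero residues $a$ is $O(\sqrt q\log q)$.

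\begin{proof}
Implied constants may depend on $w$ and $\eta$.

\emph{Step 1: Reciprocity.}
For $k>0$, counting by rows turns the sum of the $\lfloor ik/a\rfloor$ into the sum of $(a-1)/2-\lfloor ja/k\rfloor$ over $0<j<k/2$.
This gives
\begin{equation}\label{eq:reciprocity}
\Sigma_a(k)=c_ka^2-\frac k8+a\,\psi_k(a),\qquad\psi_k(a)=\sum_{0<j<k/2}\Bigl(\frac12-\Bigl\{\frac{ja}k\Bigr\}\Bigr),
\end{equation}
with $c_k=\frac14$ for even $k$ and $c_k=\frac14-\frac1{8k}$ for odd $k$.
The integer $2k\psi_k(a)$ depends only on $a$ modulo $k$.

\emph{Step 2: The choice of $a$.}
Let $r$ be the odd part of $w$ and put $b_0=r+2$.
Let $m$ be the largest divisor of the nonzero integer $N_0=w(b_0(w-b_0)-1)/8$ whose prime factors all divide $w$.
By the Chinese remainder theorem there are $x_1,\dots,x_m\ge0$, representing all classes modulo $m$, such that the numbers $n_i=2rx_i+1$ are prime to $r(w-r)-1$.
They are also prime to $w$.
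Put $\Lambda=8wm\prod_in_i$.

Let $\cA$ be the set of all $a$ in the given interval such that $b=wq-a$ satisfies
\[
b\equiv b_0\pmod{8wm},\qquad b\equiv r\pmod{\textstyle\prod_in_i},
\]
and such that every prime factor of $ab-1$ below $q^c$ divides $\Lambda$.
The sieve gives $\#\cA\gg q/\log^2q$.
For $a\in\cA$, the numbers $a$ and $b$ are coprime.
The modulus $N_a=wq(ab-1)/8$ is congruent to $N_0$ modulo $wm$, and $ab-1\equiv r(w-r)-1\pmod{n_i}$.
Therefore $N_a=mqN'_a$, where $N'_a$ divides $ab-1$ and has no prime factor below $q^c$.

Put $l_i=2n_i$, which is a unit modulo $b$.
We have $\Sigma_r(l_i)=\Sigma_r(2)=(r^2-1)/4$, so \eqref{eq:reciprocity} gives $\psi_{l_i}(b)=\psi_{l_i}(r)=x_i/2$.
Hence $\Sigma_b(l_i)=(b^2-1)/4+x_i(b-r)/2$.
As $(b-r)/2\equiv1\pmod m$, these numbers represent all classes modulo $m$.

\emph{Step 3: A random element of $S(a,b)$.}
Call a unit $k$ modulo $a$ \emph{typical} if $|\Sigma_a(k)/a-(a-1)/4|\le\log^4q$, and likewise for $b$.
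By the finite Fourier expansion of the sawtooth function, this deviation is
\[
O\Bigl(\sum_{0<j<a/2}\frac1{j\operatorname{dist}(jk/a,\mathbb Z)}\Bigr).
\]
Its sum over all units $k$ is $O(a\log^2a)$, so there are $q^{1-o(1)}$ typical units.

Put $K=q^{1/8}$.
In~\eqref{eq:sizes}, choose independently and uniformly typical units $k'$ and $l'$, an odd number $k\in[1,K]$ prime to $a$, and $l\in\{l_1,\dots,l_m\}$.
There are $Kq^{-o(1)}$ choices for $k$.
For $\nu\in\mathbb Z$, let $f_a(\nu)$ be $N_a$ times the probability of obtaining the class of $\nu$.
The periodic function $f_a$ has mean $1$ and is supported on $S(a,b)$.
Let $\langle\cdot,\cdot\rangle$ denote the mean of a product over $\mathbb Z$, and let $\EE$ denote the average over $\cA$.
By the Cauchy--Schwarz inequality for $\EE_af_a$, it suffices to prove
\begin{equation}\label{eq:moment}
\EE_{a,a'}\langle f_a,f_{a'}\rangle\le1+o(1).
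\end{equation}

Since $8\Sigma_a(k')\equiv-k'\pmod a$, and likewise for $b$, the integer $Y=b\Sigma_a(k')+a\Sigma_b(l')$ determines $k'$ and $l'$.
It is thus uniform on $q^{2-o(1)}$ integers in an interval of length $q^{2+o(1)}$.
So for every modulus $G$, each class has probability
\begin{equation}\label{eq:classes}
\Pr[Y\equiv Y_0\bmod G]\le q^{o(1)}(G^{-1}+q^{-2}).
\end{equation}
By~\eqref{eq:reciprocity}, the numbers $b\Sigma_a(k)$ for our values of $k$ are $\gg q^3/K^2$ apart.
Hence the integers $b\Sigma_a(k)-Y$ are distinct for distinct $(k,k',l')$.
They are $O(N_a)$, which implies
\begin{equation}\label{eq:sup}
f_a\le q^{1+o(1)}/K.
\end{equation}

\emph{Step 4: Pairs with a common factor.}
Let $g=\gcd(N'_a,N'_{a'})$.
The number $\langle f_a,f_{a'}\rangle$ does not change if both functions are averaged over the classes modulo $mqg$.
By~\eqref{eq:classes} and~\eqref{eq:sup} it is at most
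\[
q^{o(1)}\min(1+g/q,\ q/K)\le q^{o(1)}\bigl(1+\sqrt{g/K}\bigr).
\]
Fix $a$ and suppose that $g>1$.
Then $q^c\le g=O(q^2)$, and there are $O(1)$ possibilities for $g$.
Since $g$ divides $ab-a'b'=(a-a')(wq-a-a')$, one of the two factors is divisible by a divisor of $g$ of size at least $\sqrt g$.
This leaves $O(q/\sqrt g)$ values of $a'$.
So the pairs with $g>1$ contribute at most $q^{o(1)}(q^{-c/2}+K^{-1/2})=o(1)$ to~\eqref{eq:moment}.

\emph{Step 5: The other pairs.}
For $\theta$ modulo $mq$, let $A_a(\theta)$, $B_a(\theta)$ and $C_a(\theta)$ be the expectations of $e(\theta z/(mq))$ for $z=\bar a\Sigma_a(k)$, $z=\bar b\Sigma_b(l)$ and $z=-\bar a\bar bY$.
By positivity and Parseval's identity, the pairs with $g=1$ contribute at most
\[
1+\sum_{\theta\ne0}\bigl|\EE_aA_a(\theta)B_a(\theta)C_a(\theta)\bigr|^2.
\]
By Step~2, $B_a(\theta)=0$ if $\theta\ne0$ is divisible by $q$.
By~\eqref{eq:classes}, $\sum_\theta|C_a(\theta)|^2\le q^{o(1)}$.
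The Cauchy--Schwarz inequality therefore bounds the sum over $\theta\ne0$ by
\[
q^{o(1)}\max_{q\nmid\theta}\EE_a|A_a(\theta)|^2\le\frac{q^{o(1)}}{qK^2}\max_{q\nmid\theta}\sum_a\Bigl|\sum_ke\Bigl(\frac{\theta\bar a\Sigma_a(k)}{mq}\Bigr)\Bigr|^2,
\]
where $a$ now runs over all integers in the interval that are prime to $w$.

Expand the square.
The diagonal terms give $O(qK)$.
For $k_1\ne k_2$, fix the class of $a$ modulo $8wmk_1k_2$.
By~\eqref{eq:reciprocity}, $\bar a(\Sigma_a(k_1)-\Sigma_a(k_2))$ is then constant modulo $m$.
Modulo $q$ it is $(c_{k_1}-c_{k_2})a+\frac18(k_2-k_1)\bar a$ plus a constant.
By Weil's bound, the off-diagonal terms give $O(K^4\sqrt q\log q)=O(qK)$.
So the sum over $\theta\ne0$ is at most $q^{o(1)}/K$, and \eqref{eq:moment} follows.
\end{proof}

\subsection{Nested tents}\label{subsec:tents}

Fix a large integer $B$ and put $\eta=1/(100B^2)$.
By Proposition~\ref{prop:cover} and the prime number theorem in arithmetic progressions, there are primes $q_1,q_2>100B$ with $|q_1/q_2-2|\le1/B$ for which the unions in that proposition have density at least $1-1/B$ for all even $w$ with $4\le w\le4B$.
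These primes stay fixed as $d\to\infty$.
Implied constants may now depend on $B$, $q_1$ and $q_2$, except in terms written $O(1/B)$.

For $d/B^2\le j\le(1-1/B)d/(2B)$, let $z_j=(jB,0)$ if $j$ is even, and let $z_j$ be the lattice point nearest to $(0,jBq_1/q_2)$ if $j$ is odd.
We call the triangles $z_{j-1}z_jz_{j+1}$ \emph{cells}.
They lie in the half $2x+y\le d$ of $\Delta$.
Their images under the symmetry $(x,y)\mapsto(d-x-y,y)$ are also cells and are treated in the same way.
Put $(n,q)=(B-2,q_1)$ for a cell with base on $y=0$, and $(n,q)=(2B-2,q_2)$ for a cell with base on $x=0$.
If $h$ denotes the height of a cell, then for large $d$
\begin{equation}\label{eq:cells}
\begin{split}
\sum_{\text{cells}}2n\sqrt h&=\bigl(2+O(1/B)\bigr)\Bigl(\int_0^{d/2}\sqrt{2x}\,dx+\int_0^d\sqrt{y/2}\,dy\Bigr)\\
&=\bigl(\tfrac23(1+\sqrt2)+O(1/B)\bigr)d^{3/2}.
\end{split}
\end{equation}

Consider one cell, and project onto its base along $\xi=(-q_2,q_1)$.
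The base extends for a length of at least $n$ on both sides of the image of the top vertex.
Let $o$ be a lattice point of the base nearest to that image.
We use coordinates $(X,Y)$, where $X$ is the position of the projection relative to $o$ and $Y$ is the height.
The lattice lines parallel to $\xi$ are the lines $X=i/q$ with $i\in\mathbb Z$.

For $2\le k\le n-2$, \emph{level} $k$ will consist of nested double splits with endpoints $u_k=(-k,0)$ and $v_k=(k,0)$.
Their apexes satisfy $0<X<\eta$ and $(k-1)^2h/n^2<Y<k^2h/n^2$, so they lie inside the cell.
After a unimodular change of coordinates, Lemma~\ref{lem:sizes} applies to the line $X=i/q$ with $a=kq+i$ and $b=kq-i$, provided that $a$ and $b$ are coprime.
We use only these lines.
Let $S_k$ be the union of their sets $S(a,b)$, which has density at least $1-1/B$.
Put $m_k=\lfloor(k-1)^2h/(2n^2)\rfloor$.

\begin{proposition}\label{prop:construction}
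Let $d$ be large.
For every cell and every $k$ with $2\le k\le n-3$, choose a multiset of elements of $S_k$ that are at least $d^{1/4}$ and add up to at most $m_k$.
Then there are a regular compatible collection and distinct regions, one for each multiset, that are served by darts with the chosen sizes.
All but $O(d)$ of the other darts have size less than $d^{1/4}$.
\end{proposition}

\begin{proof}
For apexes $(X,Y)$ and $(X',Y')$ as above, the first lies inside the triangle over $u_kv_k$ with the second as its top vertex whenever $Y'-Y>|X'-X|h$.
Begin level $k$ with one apex just above the height $(k-1)^2h/n^2+\eta h$, on the first line, and with primitive segments.
This is all of level $n-2$.
In the other levels, assign each chosen size to a line whose set $S(a,b)$ contains it, and go through the lines in order of increasing $X$.
Skip the height $(X'-X)h$ when passing from a line $X$ to a line $X'$.
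For each size, move up by at most $ab$ lattice steps and place the two apexes of Lemma~\ref{lem:sizes}.
Then move up by $2ab$ steps, leaving room for one \emph{extra} apex either $ab$ or $2ab$ steps above the dart.
Both positions give primitive segments.

The area of a dart in level $k$ is $k$ times the difference of the heights of its apexes.
There are $O(d^{3/4})$ chosen sizes, so the level uses a height of at most
\[
\frac{4m_k}k\bigl(1+q^{-2}\bigr)+2\eta h+O(d^{3/4})<\frac{(2k-1)h}{n^2}.
\]
Thus it fits into its range, and all splits in the cell are nested.
A dart that was not chosen has bounded size unless it belongs to a change of line, and there are $O(d)$ such changes in total.

Let $Z$ be the zone between levels $k$ and $k+1$.
By Lemma~\ref{lem:local}(2), its loop is an oval that encloses no corner and has only the boundary edges $u_{k+1}u_k$ and $v_kv_{k+1}$.
So the region $R_k$ of this oval contains the copy of $u_k$ on the preferred half-axis of $Z$.
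These regions are distinct for distinct cells and levels.
By~\eqref{eq:rule}, a dart of level $k$ serves $R_k$ if an even number of splits with apex at odd height separate it from $Z$.
The two positions for an extra apex differ in height by the odd number $abq$.
Choosing these positions from the top down, we make every chosen dart serve $R_k$.

It remains to check regularity.
The chords $z_jz_{j+1}$ and their images do not cross, so they define a regular subdivision of $\Delta$.
Suppose that a triangle with its base on $\partial\Delta$ is a face of a regular subdivision.
The next triangle nested in it has an interior apex, and its base is either the same or lies in the interior of the old one.
Lowering its new vertices by the same small amount makes it a face and changes nothing outside the old triangle.
After doing this for all splits, lower all lattice points slightly, one after the other.
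This refines the subdivision to a regular unimodular triangulation, and the primitive segments of the splits remain edges.
\end{proof}

\section{Results}\label{sec:results}

\thmregular*

\begin{proof}
Propositions~\ref{prop:reduction} and~\ref{prop:value} give
\begin{equation}\label{eq:upper}
\log\#\cM_d\le\log\#\cR_d\le\Bigl(\frac\pi{4\sqrt3}\cdot\frac23(1+\sqrt2)+o(1)\Bigr)d^{3/2},
\end{equation}
which is the upper bound.

For the lower bound, we count the choices in Proposition~\ref{prop:construction}.
Take the partitions of $m_k$ with parts in $S_k$ and delete all parts below $d^{1/4}$.
At most $(m_k+1)^{d^{1/4}}=\exp(o(\sqrt d))$ partitions give the same multiset.
The set $S_k$ has density above $1/2$, so its greatest common divisor is $1$.
By Theorem~\ref{thm:partitions} and~\eqref{eq:cells}, for large $d$ the logarithm of the number of choices is at least
\begin{align*}
\bigl(1-O(1/B)\bigr)\sum_{\text{cells}}\sum_{k=2}^{n-3}\frac{\pi(k-1)\sqrt h}{\sqrt3\,n}
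&=\bigl(1-O(1/B)\bigr)\frac\pi{4\sqrt3}\sum_{\text{cells}}2n\sqrt h\\
&=\Bigl(\frac{(1+\sqrt2)\,\pi}{6\sqrt3}-O(1/B)\Bigr)d^{3/2}.
\end{align*}
By Theorem~\ref{thm:haas}, each choice yields a real scheme in $\cM_d$.

To recover the choice from the real scheme, mark the $O(d)$ regions $R_k$ by their cells and levels.
Also mark the ovals that enclose at least $d^{1/4}$ ovals and do not come from a chosen dart.
There are $O(d)$ of those, by Lemma~\ref{lem:few} and Proposition~\ref{prop:construction}.
The unmarked ovals that enclose at least $d^{1/4}$ ovals then display the chosen multisets.
There are $d^{O(d)}$ possible markings, so each real scheme arises from at most $\exp(O(d\log d))$ choices.
Letting first $d$ and then $B$ tend to infinity proves the lower bound.
\end{proof}

\thmnonregular*

\begin{proof}
The upper bound is part of~\eqref{eq:upper}, and the lower bound follows from $\cM_d\subseteq\cR_d$.
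\end{proof}

\begin{remark}
Haas's description of maximal patchworked curves is combinatorial and also applies to nonregular unimodular triangulations~\cite{Haas}.
For even $d$, Demory~\cite[Theorem~5.1]{Demory} showed that a maximal curve patchworked from an arbitrary lattice triangulation is isotopic to one patchworked from a unimodular triangulation.
So in even degree the formula of Theorem~\ref{thm:regular} persists when unimodularity is dropped as well.
\end{remark}

\end{document}
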